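\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\interior}{int}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Conway's Fried Potato Problem for Power Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How should a convex body be divided into $n$ convex pieces so that the largest inradius is as small as possible? Equally spaced parallel cuts are known to be optimal among successive hyperplane cuts, and K.~Bezdek asked whether they remain optimal among convex partitions. We prove that they are optimal among all Voronoi diagrams, all power diagrams and all nested power diagrams, in every dimension and for every norm. The same holds for all successive inradii. This replaces the best known bound for these partitions by the sharp one, which can be almost $n$ times larger. The proof rests on a new affine-invariant inequality that bounds the widths of a convex set along a spanning tree. The question remains open for other convex partitions with four or more pieces, and for non-symmetric gauges.
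\end{abstract}

\section{Introduction}

We study divisions of a convex body $K\subset\R^d$ into $n$ convex pieces that make the largest inradius of a piece as small as possible. Conway asked for the best division by $n-1$ successive hyperplane cuts, each of which splits one piece: the time needed to fry a potato is governed by the inradius of its fattest slice \citep[Problem C1]{cfg}.

\citet{bb95,bb96} solved Conway's problem, first for the Euclidean inradius and then for the inradius relative to any convex body $C$. Equally spaced parallel cuts are optimal, and the optimal value $r_C(K,n)$ is called the \emph{$n$-th successive $C$-inradius} of $K$. Successive cuts are, however, very special partitions. A Voronoi diagram need not be split by any hyperplane that avoids the interiors of its cells, as three cells meeting in a Y already show.

\citet[Problem 7.2]{bezdek14} asked whether the conclusion survives without the cuts. If a convex partition of the space divides $K$ into convex bodies $K_1,\dots,K_n$, is it true for every positive integer $m$ that
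\begin{equation}\label{eq:question}
\max_{i}\, r_C(K_i,m)\ \ge\ r_C(K,mn)\,?
\end{equation}
He asked the same about coverings of the space. For a class of partitions that includes the power diagrams, he proved \eqref{eq:question} with the smaller number $r_C(K,m)/n$ on the right.

Our first main result, Proposition \ref{prop:tree} in Section \ref{sec:tree}, is an inequality of plank type. Surround each of the $\binom n2$ bisecting hyperplanes of a power diagram by a plank, and suppose that every point of a convex set $L$ lies in one of the planks belonging to its own cell. Then some $n-1$ of the planks, indexed by the edges of a spanning tree, have widths relative to $L$ that add up to at least one. No symmetry of $L$ is assumed.

Our second main result, Proposition \ref{prop:main} in Section \ref{sec:main}, proves \eqref{eq:question} for all nested power diagrams, all convex bodies $K$, all centrally symmetric $C$, and all $d$, $m$ and $n$. A nested power diagram is obtained by repeatedly dividing a piece by a power diagram, so the class contains both Voronoi diagrams and Conway's successive cuts. The bound is attained for every $K$. For a regular simplex of inradius $1$ in odd dimension $d$, it improves the guaranteed inradius from $1/n$ to $\sqrt d/(\sqrt d+n-1)$.

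The proof associates a Markov chain with the partition. If a cell contains no large ball, duality yields a probability distribution over its walls that certifies this fact. In a power diagram the walls are differences of affine functions, so these certificates cancel when they are weighted by a stationary distribution of the chain. The widths of the set of possible centers of balls are then bounded by effective resistances, and Kirchhoff's formula produces the tree.

We do not settle Bezdek's problem in full. Section \ref{sec:gap} characterizes the partitions that our result covers. They include every convex partition into three pieces and, for $d\ge3$, every simple polyhedral partition of $\R^d$. Other convex partitions, and coverings of the space, remain open. For non-symmetric $C$ we obtain only a weaker bound. Section \ref{sec:app} gives an application to classification, and Appendix \ref{app} contains the omitted proofs.

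The closest earlier work is that of \citet{ak} and \citet{bezdek14}. \citet{kadets} showed that the Euclidean inradii of convex sets that cover a ball add up to at least its radius. Akopyan and Karasev proved the analogue for every $C$ and for ``inductive'' partitions, and Bezdek extended it to successive inradii, which gives his bound $r_C(K,m)/n$. That bound is sharp when $K$ and $C$ are both centrally symmetric, so our contribution concerns non-symmetric $K$. \citet{balitskiy} obtains fried potato theorems for a ball cut by several fans from a common generalization of the theorems of Kadets and \citet{bang}. The recent papers of \citet{cfm} and \citet{cs} compute optimal divisions by successive cuts. On the probabilistic side, we use the fact that the commute times of a Markov chain are at most those of its additive symmetrization. This is due to \citet{ds}, see also \citet{gl}, and we include the short argument.

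\subsection{Preliminaries and Notation}

A \emph{convex body} is a compact convex subset of $\R^d$ with non-empty interior. A \emph{convex partition} of a convex body $K$ is a finite family of convex bodies with disjoint interiors and union $K$. For a non-empty compact set $A$ and an affine function $f$, let
\[
\omega_A(f)=\max_A f-\min_A f .
\]
Fix a convex body $C$. The \emph{$C$-width} of a non-empty compact convex set $A$ is
\[
w_C(A)=\min_{u\neq0}\frac{\omega_A(u)}{\omega_C(u)},
\]
where $u$ ranges over linear functions, and we set $w_C(\emptyset)=0$. Thus $w_C(A)=0$ if and only if $A$ has empty interior. If $C$ is the Euclidean unit ball $B$, then $w_B$ is half the usual minimal width.

We write $K\ominus A=\{x: x+A\subseteq K\}$. The \emph{$C$-inradius} $r_C(K)$ is the largest $\rho$ with $K\ominus\rho C\ne\emptyset$. The function $\rho\mapsto w_C(K\ominus\rho C)$ is continuous and non-increasing on $[0,r_C(K)]$, and vanishes only at the right endpoint. This justifies the following definition of \citet{bb96}.

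\begin{definition}
For a positive integer $m$, the \emph{$m$-th successive $C$-inradius} $r_C(K,m)$ is the unique $\rho\in(0,r_C(K)]$ such that $w_C(K\ominus\rho C)=(m-1)\rho$.
\end{definition}

Equivalently, the union of the translates of $\rho C$ that lie in $K$ has $C$-width $m\rho$. Note that $r_C(K,1)=r_C(K)$, that $r_C(K,m)$ is non-increasing in $m$, and that for every $\rho>0$
\begin{equation}\label{eq:char}
r_C(K,m)\le\rho\quad\Longleftrightarrow\quad w_C(K\ominus\rho C)\le(m-1)\rho .
\end{equation}
Replacing $C$ by $\rho C$ divides all successive inradii by $\rho$.

\section{A Spanning-Tree Inequality for Widths}\label{sec:tree}

Let $\lambda_1,\dots,\lambda_n$ be affine functions on $\R^d$, where $n\ge2$, and let $t_{ij}=t_{ji}\ge0$ be given thresholds for $i\ne j$. We say that a point $x$ is \emph{deep for $i$} if
\[
\lambda_i(x)-\lambda_j(x)>t_{ij}\qquad\text{for all }j\ne i,
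\]
and that it is \emph{deep} if it is deep for some $i$. Our first result says that a convex set without deep points is narrow.

\begin{proposition}\label{prop:tree}
Let $L\subset\R^d$ be a non-empty compact convex set on which none of the functions $\lambda_i-\lambda_j$, $i\neq j$, is constant. If $L$ contains no deep point, then there is a tree $T$ with vertex set $\{1,\dots,n\}$ such that
\[
\sum_{\{i,j\}\in T}\frac{2t_{ij}}{\omega_L(\lambda_i-\lambda_j)}\ \ge\ 1 .
\]
\end{proposition}

Each summand is the width of the plank $\{|\lambda_i-\lambda_j|\le t_{ij}\}$ relative to $L$. Under the hypothesis these $\binom n2$ planks cover $L$. The affine plank conjecture of \citet{bang} would therefore predict that all their relative widths add up to at least one. Our hypothesis is stronger than a covering, and in return only $n-1$ planks are needed. This count is what matches the $n-1$ cuts in Conway's problem.

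Equality holds for suitable parallel planks, but also when all pairs play the same role.

\begin{example}
On the hyperplane $\{x\in\R^n:\sum_i x_i=0\}$, let $\lambda_i(x)=x_i$ and $t_{ij}=1$. Let $L$ be the simplex on which $x_i\le(n-1)/n$ for all $i$. The average of $x_i-x_j$ over $j\ne i$ equals $nx_i/(n-1)\le1$, so $L$ has no deep point. Since $\omega_L(x_i-x_j)=2(n-1)$, every tree gives equality.
\end{example}

\section{Optimal Partitions}\label{sec:main}

\subsection{Power Diagrams}

\begin{definition}
A convex partition $K_1,\dots,K_n$ of $K$ is a \emph{power diagram} if there are distinct affine functions $\lambda_1,\dots,\lambda_n$ such that
\[
K_i=\{x\in K:\ \lambda_i(x)\ge\lambda_j(x)\text{ for all }j\}.
\]
A \emph{nested power diagram} is a partition obtained from $\{K\}$ by replacing, finitely many times, one piece by the cells of a power diagram of that piece.
\end{definition}

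The usual description by sites $z_i$ and weights $\beta_i$ corresponds to $\lambda_i(x)=2\langle x,z_i\rangle-\|z_i\|^2+\beta_i$, and equal weights give a Voronoi diagram. Any finite family of distinct affine functions defines a power diagram of $K$ once the cells with empty interior are discarded. Since the remaining cells are non-empty, none of the remaining differences $\lambda_i-\lambda_j$ is constant.

Nested power diagrams are the hierarchical affine partitions of \citet{ak}; see also the recursively regular subdivisions of \citet{jr}. Successive hyperplane cuts are the case in which every diagram used has two cells.

\subsection{The Main Result}

We allow a different index $m_i$ for each piece. This is what lets the inequality pass through nested diagrams.

\begin{proposition}\label{prop:main}
Let $K$ and $C$ be convex bodies in $\R^d$ with $C=-C$. Let $m_1,\dots,m_n$ be positive integers with sum $M$. Then every nested power diagram $K_1,\dots,K_n$ of $K$ satisfies
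\begin{equation}\label{eq:main}
\max_{i}\, r_C(K_i,m_i)\ \ge\ r_C(K,M).
\end{equation}
Equality is attained by a partition of $K$ with $n-1$ parallel hyperplanes.
\end{proposition}

Taking all $m_i=m$ gives \eqref{eq:question}. In particular, the least possible value of the largest $C$-inradius in a nested power diagram with $n$ pieces is exactly $r_C(K,n)$.

\begin{proof}
In Steps 1 and 2 we treat a single power diagram, given by $\lambda_1,\dots,\lambda_n$ with $n\ge2$. Rescale $C$ so that the left side of \eqref{eq:main} equals $1$, and put
\[
L=K\ominus C,\qquad L_i=K_i\ominus C,\qquad w=w_C(L).
\]
By \eqref{eq:char} we know that $w_C(L_i)\le m_i-1$, and we must show that $w\le M-1$. We may assume that $w>0$, so that $L$ is a convex body.

Since $C=-C$, the minimum of an affine function $f$ on $x+C$ is $f(x)-\frac12\omega_C(f)$. Therefore
\begin{equation}\label{eq:fits}
x\in L\ \text{ and }\ \lambda_i(x)-\lambda_j(x)\ge\tfrac12\omega_C(\lambda_i-\lambda_j)\ \text{ for all }j\ne i
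\quad\Longrightarrow\quad x\in L_i .
\end{equation}

\medskip
\noindent\textbf{Step 1:} \textit{We construct a family of functions with no deep point in $L$.}

If $m_i=1$, then $L_i$ has empty interior. In this case we give cell $i$ the single label $(i,0)$ and put $h_i=0$.

If $m_i\ge2$, we give cell $i$ the two labels $(i,1)$ and $(i,-1)$, which we call \emph{twins}. Since $w_C(L_i)\le m_i-1$, we can choose an affine function $h_i$ with
\begin{equation}\label{eq:h}
\omega_C(h_i)=1\qquad\text{and}\qquad |h_i|\le\tfrac12(m_i-1)\ \text{ on }L_i .
\end{equation}

Let $H=\max_i\max_L|h_i|$ and let $\e>0$. To the label $(i,\sigma)$ we attach the affine function $\lambda_i+\sigma\e h_i$. We choose the thresholds
\[
t_{(i,\sigma),(j,\tau)}=\tfrac12\omega_C(\lambda_i-\lambda_j)+2\e H\quad(i\ne j),
\qquad
t_{(i,1),(i,-1)}=\e(m_i-1).
\]
Suppose that $x\in L$ is deep for $(i,\sigma)$. Comparing with a label of each other cell and using \eqref{eq:fits}, we obtain $x\in L_i$.

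If $m_i\ge2$, the comparison with the twin gives $2\sigma h_i(x)>m_i-1$, which contradicts \eqref{eq:h}. If $m_i=1$, the points of $L$ that are deep for $(i,0)$ form a non-empty, relatively open subset of the convex body $L$. This set has interior points and lies in $L_i$, again a contradiction. Hence $L$ has no deep point.

\medskip
\noindent\textbf{Step 2:} \textit{The inequality $w\le M-1$ holds.}

We bound the summands in Proposition \ref{prop:tree}, using $\omega_L(f)\ge w\,\omega_C(f)$. The twins of cell $i$ contribute
\[
\frac{2\e(m_i-1)}{\omega_L(2\e h_i)}\le\frac{m_i-1}{w}=\frac1w+\frac{m_i-2}{w}.
\]
For small $\e$, two labels of different cells $i$ and $j$ contribute at most
\[
\frac{\omega_C(\lambda_i-\lambda_j)+4\e H}{w\,\omega_C(\lambda_i-\lambda_j)-4\e H}=\frac1w+O(\e).
\]
All denominators are then positive, so Proposition \ref{prop:tree} applies.

Let $k$ be the number of cells with $m_i\ge2$. A tree on the labels has $n+k-1$ edges, and it uses each pair of twins at most once. Since $m_i-2\ge0$ for these cells,
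\[
1\le\frac1w\Big[n+k-1+\sum_{i:\,m_i\ge2}(m_i-2)\Big]+O(\e)=\frac{M-1}{w}+O(\e).
\]
Letting $\e\to0$ proves \eqref{eq:main} for power diagrams.

\medskip
\noindent\textbf{Step 3:} \textit{The inequality extends to nested power diagrams.}

We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$ there is a power diagram $P_1,\dots,P_\ell$ of $K$ with $\ell\ge2$ such that the pieces contained in each $P_a$ form a nested power diagram of $P_a$. Let $M_a$ be the sum of the $m_i$ over these pieces. The induction hypothesis and Step 2 give
\[
\max_i r_C(K_i,m_i)\ \ge\ \max_a r_C(P_a,M_a)\ \ge\ r_C(K,M).
\]

\medskip
\noindent\textbf{Step 4:} \textit{Parallel cuts attain the bound.}\footnote{This is the construction of \citet{bb95,bb96}.}

Rescale $C$ so that $r_C(K,M)=1$. There is then an affine function $u$ with $\omega_C(u)=1$ and $u(K\ominus C)=[\frac12,M-\frac12]$. In particular $u(K)\supseteq[0,M]$. Put $b_0=0$ and $b_i=m_1+\dots+m_i$, and cut $K$ along the hyperplanes $u=b_i$ for $1\le i\le n-1$. The pieces form the power diagram of the functions $\lambda_i=\sum_{1\le l<i}(u-b_l)$.

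On $K_i\ominus C$ the function $u$ takes values in $[b_{i-1}+\frac12,\,b_i-\frac12]$, an interval of length $m_i-1$. By \eqref{eq:char}, $r_C(K_i,m_i)\le1$ for all $i$.
\end{proof}

\begin{example}\label{ex:simplex}
Let $d$ be odd, and let $\Delta_d$ be the regular simplex of Euclidean inradius $1$ centered at the origin. The values of a unit linear function at the vertices have mean $0$ and variance $d$. Their range is therefore at least $2\sqrt d$, with equality when half of them equal $\sqrt d$ and the others $-\sqrt d$. Thus $w_B(\Delta_d)=\sqrt d$. Since $\Delta_d\ominus\rho B=(1-\rho)\Delta_d$, every Voronoi diagram of $\Delta_d$ with $n$ cells has a cell of inradius at least
\[
r_B(\Delta_d,n)=\frac{\sqrt d}{\sqrt d+n-1}.
\]
This tends to $1$ as $d\to\infty$, whereas the earlier bound is $1/n$.
\end{example}

\begin{remark}
Without any symmetry of $C$, every power diagram with $n\ge2$ cells satisfies
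\[
\max_i r_C(K_i)\ge r_C(K,2n-2).
\]
To see this, rescale so that the left side is $1$. As before, we may assume that $L=K\ominus C$ is a convex body. Take $t_{ij}=\omega_C(\lambda_i-\lambda_j)$. If $x+c$ were deep for $i$, with $x\in L$ and $c\in C$, then $x'+C\subseteq K_i$ for all $x'\in L$ near $x$. This is impossible because $K_i\ominus C$ has empty interior. Proposition \ref{prop:tree}, applied to $L+C$, now gives $w_C(L)+1=w_C(L+C)\le2n-2$, and the claim follows from \eqref{eq:char}.
\end{remark}

\subsection{The Gap Between Power Diagrams and Convex Partitions}\label{sec:gap}

The partitions covered by Proposition \ref{prop:main} have an intrinsic description. We use the feasible flows of \citet{kmsw}, specialized to Lebesgue measure and written in terms of densities.

\begin{definition}
A \emph{feasible flow} for a convex partition $K_1,\dots,K_n$ of $K$ is a family $(\phi_i-\mathbf 1_{K_i})_i$, where the measurable functions $\phi_i\colon K\to[0,1]$ add up to $1$ and satisfy
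\[
\int_K\phi_i(x)f(x)\,dx=\int_{K_i}f(x)\,dx\qquad\text{for all }i\text{ and all affine }f .
\]
The flow is \emph{zero} if $\phi_i=\mathbf 1_{K_i}$ almost everywhere for all $i$.
\end{definition}

A non-zero flow exchanges mass among the pieces while preserving the volume and the barycenter of each. \citet{kmsw} relate the absence of flows to extreme points, and power diagrams to exposed points, of the set of measures dominated by a given measure in the convex order. The next statement is a variant of that correspondence, for which we claim no novelty.

\begin{proposition}\label{prop:flows}
A convex partition of a convex body is a nested power diagram if and only if it has no non-zero feasible flow.
\end{proposition}

\begin{corollary}\label{cor:classes}
Let $C=-C$. Inequality \eqref{eq:main} holds for a convex partition of $K$ in each of the following cases:
\begin{enumerate}
\item The partition has no non-zero feasible flow.
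\item The partition has at most three pieces.
\item $d\ge3$, and the partition is induced by a simple polyhedral partition of $\R^d$.
\end{enumerate}
\end{corollary}

Here a finite face-to-face partition of $\R^d$ into convex polyhedra is called \emph{simple} if it has a vertex and every $k$-dimensional face lies in exactly $d-k+1$ cells.

For symmetric $C$, a convex partition that violates \eqref{eq:question} must therefore have at least four pieces and carry a non-zero flow. We do not know whether one exists. The next example shows that, in contrast to Kadets' theorem, \eqref{eq:question} cannot follow merely from the fact that the pieces cover $K$.

\begin{example}
Let $D\ge7$ be odd, and let $g(x)=\min\{s\ge0:x\in s\Delta_D\}$, so that $g(x)\le\|x\|$. Consider
\[
K=\{(x,y)\in\R^D\times\R^D:\ g(x)+g(y)\le1\}.
\]
The convex bodies $K\cap\{g(x)\le\frac12\}$ and $K\cap\{g(y)\le\frac12\}$ cover $K$. Each projects into $\frac12\Delta_D$, so each has Euclidean inradius at most $\frac12$.

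On the other hand, $K$ contains $\Delta_D\times\{0\}$ and $\{0\}\times\Delta_D$, which gives $w_B(K)\ge\sqrt{D/2}$. It also contains $B/\sqrt2$, so $K\ominus\frac12B\supseteq(1-1/\sqrt2)K$. By \eqref{eq:char},
\[
r_B(K,n)>\tfrac12\qquad\text{whenever}\qquad n-1<(\sqrt2-1)\sqrt D ,
\]
and this includes $n=2$. Two overlapping sets thus achieve an inradius for which a nested power diagram needs more than $0.41\sqrt D$ pieces. These sets cover $K$ but not the whole space, so the example does not decide the covering part of Bezdek's problem.
\end{example}

\section{An Application to Classification}\label{sec:app}

Consider a classifier given by a finite rooted tree. At each internal node, the children carry distinct affine scores, and an input is passed to a child with the highest score. The output is the leaf that is reached. Multiclass linear classifiers, nearest-prototype rules and decision trees with linear splits all have this form. Given a norm, say that an input is \emph{$\rho$-robust} if all points at distance less than $\rho$ from it reach the same leaf.

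\begin{corollary}
Let $C$ be the unit ball of a norm on $\R^d$, and let $L$ be a convex body of inputs. Every such classifier with $n\ge2$ leaves has a $\rho$-robust input in $L$, where $\rho=w_C(L)/(n-1)$.
\end{corollary}

\begin{proof}
Let $K=L+\rho C$. Then $K\ominus\rho C=L$, so $r_C(K,n)=\rho$. The classifier induces a nested power diagram of $K$ with at most $n$ pieces. By Proposition \ref{prop:main}, one piece contains a set $x+\rho C$, and necessarily $x\in L$. No ties occur in the interior of a piece, so $x$ is $\rho$-robust.
\end{proof}

The guarantee depends on the width of the set of inputs and not on its inradius, which can be smaller by a factor that grows with the dimension. Equally spaced parallel cuts show that it cannot be improved for any $L$.

\appendix

\section{Omitted Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:tree}}

We need two lemmas. Let $S$ be a finite set, and let $c_{ij}=c_{ji}\ge0$ be weights such that the pairs with $c_{ij}>0$ form a connected graph on $S$. For $f\in\R^S$ and distinct $a,b\in S$, define
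\[
\mathcal E(f)=\sum_{\{i,j\}}c_{ij}(f_i-f_j)^2,
\qquad
R_{ab}=\max_{f\text{ non-constant}}\frac{(f_a-f_b)^2}{\mathcal E(f)} .
\]
By Dirichlet's principle, $R_{ab}$ is the effective resistance between $a$ and $b$.

\begin{lemma}[Kirchhoff; see {\citealp[Chapter 4]{lp}}]\label{lem:kirchhoff}
Choose a tree $T$ with vertex set $S$ with probability proportional to $\prod_{\{i,j\}\in T}c_{ij}$. Then $\{a,b\}$ is an edge of $T$ with probability $c_{ab}R_{ab}$.
\end{lemma}

A \emph{circulation} on $S$ is a non-negative matrix $(q_{ij})$ with zero diagonal such that $\sum_jq_{ij}=\sum_jq_{ji}$ for all $i$. It is \emph{irreducible} if the directed graph of its positive entries is strongly connected.

\begin{lemma}\label{lem:resistance}
Let $q$ be an irreducible circulation on $S$, let $c_{ij}=(q_{ij}+q_{ji})/2$, and define
\[
(\Lambda f)_i=\sum_jq_{ij}(f_i-f_j).
\]
Suppose that $\Lambda f=s'-s$, where $s$ and $s'$ are non-negative vectors whose entries have the same sum $\Theta$. Then $f_a-f_b\le\Theta R_{ab}$ for all distinct $a,b\in S$.
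\end{lemma}

\begin{proof}
Because $q$ is a circulation,
\[
(\Lambda^{\top}g)_i=\sum_jq_{ji}(g_i-g_j)
\qquad\text{and}\qquad
\langle g,\Lambda g\rangle=\tfrac12\sum_{i,j}q_{ij}(g_i-g_j)^2=\mathcal E(g).
\]
By the second identity, the kernel of $\Lambda$ consists of the constants. The range of $\Lambda^\top$ therefore consists of the vectors with sum zero. Choose $g$ with $\Lambda^\top g=e_a-e_b$, where $e_a$ and $e_b$ are unit coordinate vectors.

We claim that $g$ attains its maximum at $a$. Otherwise, consider any maximizer $i$. Then $(\Lambda^\top g)_i\le0$, while every term $q_{ji}(g_i-g_j)$ is non-negative. Hence every $j$ with $q_{ji}>0$ is also a maximizer. By irreducibility, $a$ is a maximizer, a contradiction. In the same way, $g$ attains its minimum at $b$. It follows that
\[
f_a-f_b=\langle\Lambda^\top g,f\rangle=\langle g,s'\rangle-\langle g,s\rangle\le\Theta\,(g_a-g_b).
\]

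It remains to show that $g_a-g_b\le R_{ab}$, which is the comparison of \citet{ds}. Since $g$ is not constant,
\[
0<g_a-g_b=\langle\Lambda^\top g,g\rangle=\mathcal E(g)\qquad\text{and}\qquad \mathcal E(g)\ge\frac{(g_a-g_b)^2}{R_{ab}} .
\]
Dividing by $g_a-g_b$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tree}]
\textbf{Step 1:} \textit{The absence of deep points yields a circulation.}

For each $i$, the hypothesis says that
\[
\max_{x\in L}\ \min_{j\ne i}\ \big[\lambda_i(x)-\lambda_j(x)-t_{ij}\big]\le0 .
\]
By the minimax theorem, there is a probability vector $(p_{ij})_{j\ne i}$ such that
\begin{equation}\label{eq:cert}\tag{A1}
\sum_{j\neq i}p_{ij}\big[\lambda_i(x)-\lambda_j(x)-t_{ij}\big]\le0\qquad\text{for all }x\in L .
\end{equation}
Set $p_{ii}=t_{ii}=0$, and let $S$ be a closed communicating class of the stochastic matrix $(p_{ij})$. It has at least two elements. Let $\pi$ be the stationary distribution on $S$, which is strictly positive. Then $q_{ij}=\pi_ip_{ij}$ is an irreducible circulation on $S$. Define $c$, $R$ and $\Lambda$ from $q$ as above.

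\medskip
\noindent\textbf{Step 2:} \textit{Widths are bounded by resistances.}

For $x\in L$ and $i\in S$, put
\[
s_i(x)=\sum_{j\in S}q_{ij}\big[t_{ij}-\lambda_i(x)+\lambda_j(x)\big].
\]
Since $S$ is closed, \eqref{eq:cert} gives $s_i(x)\ge0$. Since $q$ is a circulation, the terms that involve $x$ cancel in the sum over $i$:
\begin{equation}\label{eq:theta}\tag{A2}
\sum_{i\in S}s_i(x)=\sum_{i,j\in S}q_{ij}t_{ij}=\sum_{\{i,j\}\subseteq S}2c_{ij}t_{ij}=:\Theta .
\end{equation}
Here the second equality uses $t_{ij}=t_{ji}$.

For $x,x'\in L$, the vector with entries $f_i=\lambda_i(x)-\lambda_i(x')$ satisfies $\Lambda f=s(x')-s(x)$. We apply Lemma \ref{lem:resistance} and maximize over $x$ and $x'$ to obtain
\begin{equation}\label{eq:width}\tag{A3}
\omega_L(\lambda_a-\lambda_b)\le\Theta R_{ab}\qquad\text{for all distinct }a,b\in S .
\end{equation}
The left side is positive by assumption, so $\Theta>0$.

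\medskip
\noindent\textbf{Step 3:} \textit{A random tree satisfies the inequality on average.}

Let $T$ be the random tree of Lemma \ref{lem:kirchhoff}. By \eqref{eq:width} and \eqref{eq:theta},
\[
\mathbb E\sum_{\{i,j\}\in T}\frac{2t_{ij}}{\omega_L(\lambda_i-\lambda_j)}
=\sum_{\{i,j\}\subseteq S}\frac{2t_{ij}\,c_{ij}R_{ij}}{\omega_L(\lambda_i-\lambda_j)}
\ge\frac1\Theta\sum_{\{i,j\}\subseteq S}2c_{ij}t_{ij}=1 .
\]
Hence some tree on $S$ has sum at least $1$. Extending it to a tree on $\{1,\dots,n\}$ only adds non-negative terms.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flows}}

\begin{proof}
Both directions are by induction on the number $n$ of pieces, and are trivial for $n=1$. Let $n\ge2$.

$(\Rightarrow)$ Consider the first power diagram with at least two cells that is used in the nesting. Let $\lambda_i$ be the function of the cell that contains $K_i$. Any feasible flow satisfies
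\[
\sum_i\int_K\phi_i\lambda_i\,dx=\sum_i\int_{K_i}\lambda_i\,dx=\int_K\max_j\lambda_j\,dx .
\]
Hence $\phi_i$ vanishes almost everywhere outside the cell that contains $K_i$. The flow thus restricts to a feasible flow within each cell, and is zero by induction.

$(\Leftarrow)$ To each family $\phi$ of non-negative measurable functions on $K$ with sum $1$, assign the point
\[
z(\phi)=\Big(\int_K\phi_i(x)\,(1,x)\,dx\Big)_{i=1}^n\in(\R^{d+1})^n .
\]
These points form a convex subset $\mathcal M$ of the affine space $\mathcal A=\{z:\sum_iz_i=\int_K(1,x)\,dx\}$. Let $z^*$ be the point given by $\phi_i=\mathbf 1_{K_i}$, and let $\bar z$ be the point given by $\phi_i=1/n$.

Suppose that $z^*$ is interior to $\mathcal M$ relative to $\mathcal A$. Then $z^*=\theta\bar z+(1-\theta)z'$ for some $z'\in\mathcal M$ and $\theta\in(0,1)$. Thus $z^*=z(\phi)$ for a family with $\phi_i\ge\theta/n$ everywhere. This is a non-zero feasible flow, contrary to assumption.

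Consequently, some linear functional that is not constant on $\mathcal A$ attains its maximum over $\mathcal M$ at $z^*$. Its value at $z(\phi)$ has the form $\sum_i\int_K\phi_i\lambda_i\,dx$, where the $\lambda_i$ are affine and not all equal. By maximality and continuity,
\begin{equation}\label{eq:support}\tag{A4}
\lambda_i=\max_j\lambda_j\quad\text{on }K_i\qquad\text{for all }i .
\end{equation}
The distinct functions among the $\lambda_i$ define a power diagram with at least two cells. In each cell, the points at which only one of these functions is maximal are dense. By \eqref{eq:support}, each cell is therefore the union of the pieces $K_i$ that carry its function. A feasible flow for the pieces within one cell extends by zero to a feasible flow for the whole partition. By induction, these pieces form a nested power diagram of the cell.
\end{proof}

\subsection{Proof of Corollary \ref{cor:classes}}

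\begin{proof}
In each case it suffices to show that the partition is a nested power diagram. Case 1 is Proposition \ref{prop:flows}. Case 3 follows from the theorem that, for $d\ge3$, every simple polyhedral partition of $\R^d$ is a power diagram \citep{aurenhammer}.

For Case 2, a partition into two pieces is a hyperplane cut, so let $n=3$. Choose non-constant affine functions $\ell_{ij}=-\ell_{ji}$ with $\ell_{ij}\ge0$ on $K_i$. At no point of $K$ are $\ell_{12}$, $\ell_{23}$ and $\ell_{31}$ all positive, since such a point would lie in no piece.

Suppose first that some point of $\interior K$ lies in all three pieces. The three functions vanish there, so their linear parts cannot all be positive in one direction. By Gordan's alternative, $\alpha\ell_{12}+\beta\ell_{23}+\gamma\ell_{31}=0$ for some $\alpha,\beta,\gamma\ge0$ that are not all zero. The functions $\lambda_1=\alpha\ell_{12}$, $\lambda_2=0$ and $\lambda_3=-\beta\ell_{23}$ are not all equal and satisfy \eqref{eq:support}. As above, they define a power diagram in which each cell is a union of at most two pieces, and we are done.

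Suppose now that there is no such point. Three compact convex sets that have a convex union and meet pairwise have a common point \citep{klee}. If the pieces met pairwise in $\interior K$, we could apply this to their intersections with the convex hull of three such meeting points. Hence two pieces, say $K_1$ and $K_3$, do not meet in $\interior K$.

The convex set $\interior K\cap\{\ell_{12}>0\}$ misses $K_2$ and meets $K_1$. Being connected, it lies in $K_1$. Therefore $K_1=K\cap\{\ell_{12}\ge0\}$, and $K_2$ and $K_3$ partition $K\cap\{\ell_{12}\le0\}$. The partition is thus obtained by two successive cuts.
\end{proof}

\end{document}
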